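\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\partial}

\begin{document}

\title[The one-entry criterion for the Navier--Stokes equations]
{A short proof of the one-entry regularity criterion for the $3D$
Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao and Titi proved that a weak solution of the three-dimensional
Navier--Stokes equations is strong if one entry of its gradient is
sufficiently integrable. We give a short proof that treats all nine
entries at once and gives each of them the larger of the two ranges of
exponents in their theorem. The proof uses a Morrey inequality on
parallel planes and one Gronwall inequality, for
$\|\nabla_h u\|_2^{8/3}+\|\nabla u\|_2^2$. It applies in the whole
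space and in a periodic box.
\end{abstract}

\maketitle

AMS Subject Classifications: 35Q30, 35B65, 76D03

Key words: Navier--Stokes equations, regularity criterion, velocity
gradient, anisotropic Morrey inequality.

\section{Introduction}

The velocity $u=(u_1,u_2,u_3)$ and pressure $p$ of an incompressible
fluid with viscosity $\nu>0$ satisfy
\begin{equation}\label{NSE}
\pp_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad
\nabla\cdot u=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
We write $\pp_k=\pp/\pp x_k$ and $\nabla_h=(\pp_1,\pp_2)$. The domain
is $\R^3$; the periodic case is covered at the end of the paper.

The regularity criteria of Prodi \cite{Pr} and Serrin \cite{Se} restrict
the whole velocity field. Many later criteria restrict only one
component (see, e.g., \cite{CT08,CW,CZ,KZ06,ZP}). Cao and Titi
\cite{CT11} showed that one derivative of one component is enough. They
proved that a Leray--Hopf solution with $H^1$ data is strong on $[0,T]$
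if $\pp_k u_j\in L^\beta(0,T;L^\alpha)$, where $1\le\beta<\infty$ and
either
\begin{align}
&k\ne j,\qquad \alpha>3,\qquad
\frac3\alpha+\frac2\beta\le\frac12+\frac{3}{2\alpha},
\qquad\text{or}\label{OFF}\\
&k=j,\qquad \alpha>2,\qquad
\frac3\alpha+\frac2\beta\le\frac34+\frac{3}{2\alpha}.\label{DIAG}
\end{align}
Their proof handles the two cases separately, each with its own
trilinear inequality. In each case a time-integrated bound for
$\nabla_hu$ is substituted into a time-integrated bound for $\nabla u$,
and the result is closed by H\"older and Young inequalities in time.

Fang and Qian \cite{FQ} enlarged both ranges by adding to this scheme an
$L^q$ estimate for $u_j$, which involves the pressure. Further one-entry
criteria appear in \cite{GLS,ZZH}. Case \eqref{OFF} can also be deduced
from the theorem of Chae and Wolf \cite{CW}, through Troisi's inequality
$\|u_3\|_{3\alpha}^3\le C\|\pp_1u_3\|_\alpha\|\nabla u_3\|_2^2$. That
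route rests on the local regularity theory of suitable weak solutions,
and it covers all of \eqref{DIAG} only when $\alpha>6$.

Let $\|\cdot\|_q$ be the norm of $L^q(\R^3)$, and let $H$ and $V$ be the
spaces of divergence-free fields in $L^2$ and $H^1$. A
\emph{Leray--Hopf weak solution} on $[0,T]$ is a field
$u\in C_w([0,T];H)\cap L^2(0,T;V)$ that solves \eqref{NSE} weakly and
satisfies
\begin{equation}\label{ENERGY}
\|u(t)\|_2^2+2\nu\int_0^t\|\nabla u(s)\|_2^2\,ds\le\|u_0\|_2^2,
\qquad 0\le t\le T.
\end{equation}
It is \emph{strong} if moreover $u\in C([0,T];V)\cap L^2(0,T;H^2)$ and
$\pp_tu\in L^2(0,T;H)$.

This paper gives one argument for all nine entries, in the range of
exponents \eqref{DIAG}. Take $j=3$. Two observations shorten the proof.

\begin{itemize}
\item[(1)] We bound the supremum of $u_3$ over \emph{planes} containing
the directions $x_k$ and $x_3$, instead of over lines in the direction
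$x_k$. Vertical derivatives then fall only on $u_3$, where
incompressibility turns them into horizontal ones, and the remaining
direction is horizontal for every $k$. This removes the distinction
between the cases, together with the interpolation exponents of the
trilinear inequalities.
\item[(2)] The quantity $\|\nabla_hu\|_2^{8/3}+\|\nabla u\|_2^2$
satisfies a linear differential inequality. No time-integrated
estimates have to be substituted into one another.
\end{itemize}

The other ingredients are known. The cancellation behind \eqref{CH}
below goes back to Kukavica and Ziane \cite{KZ06,KZ07}. The plan of
estimating $\nabla_hu$ and then $\nabla u$, with the bounds \eqref{H0}
and \eqref{F0}, follows \cite{CT11,ZP}. Gronwall arguments for powers of
coupled norms occur in \cite{CZ}. Lemma~\ref{L-PLANE} is a classical
anisotropic embedding, proved by the usual integration along curves
(cf.\ \cite{BIN}). For off-diagonal entries our range is wider than those
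of \cite{CT11,FQ}; for diagonal entries that of \cite{FQ} is wider than
ours. We have not compared it with \cite{GLS,ZZH} and claim no priority
for the range. The contribution is the proof.

We quote two classical results. The first is the local theory (see
\cite{Le,RRS}). For $u_0\in V$ there are $T^*\in(0,\infty]$ and a
solution of \eqref{NSE} that is strong on $[0,T']$ for all $T'<T^*$ and
lies in $C^1((0,T^*);H^m)$ for all $m$. Every Leray--Hopf solution with
datum $u_0$ agrees with it for $t<T^*$. If $T^*<\infty$, then
$\|\nabla u(t)\|_2$ is unbounded as $t\uparrow T^*$. The second is
Ladyzhenskaya's inequality \cite{La},
\begin{equation}\label{LADY}
\|v\|_4^4\le C\|v\|_2\|\pp_1v\|_2\|\pp_2v\|_2\|\pp_3v\|_2,
\qquad v\in H^1(\R^3).
\end{equation}

\section{The Main Result}

The following theorem contains both \eqref{OFF} and \eqref{DIAG},
including the cases of equality.

\begin{theorem}\label{T-MAIN}
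Let $u_0\in V$ and let $u$ be a Leray--Hopf weak solution of \eqref{NSE}
on $[0,T]$. Suppose that for some $j,k\in\{1,2,3\}$, equal or not,
\begin{equation}\label{COND}
\int_0^T\|\pp_ku_j(t)\|_\alpha^\beta\,dt\le M<\infty,\qquad
\frac3\alpha+\frac2\beta\le\frac34+\frac3{2\alpha},
\end{equation}
where $2<\alpha\le\infty$ and $1\le\beta<\infty$. Then $u$ is strong on
$[0,T]$, and it is the only Leray--Hopf weak solution on $[0,T]$ with
datum $u_0$.
\end{theorem}

Put $\theta=1-2/\alpha\in(0,1]$. The condition on the exponents in
\eqref{COND} says exactly that $\beta\ge 8/(3\theta)$. We first prove a
Morrey inequality in the plane and deduce a product estimate from it.

\begin{lemma}\label{L-PLANE}
For $\psi=\psi(y,z)\in C^1(\R^2)$ and $N\ge1$,
\[
\sup|\psi|\le C_\alpha\left(N^{1/2}\|\psi\|_{L^2(\R^2)}
+N^{1/\alpha}\|\pp_y\psi\|_{L^\alpha(\R^2)}
+N^{-1/2}\|\pp_z\psi\|_{L^2(\R^2)}\right).
\]
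\end{lemma}

\begin{proof}
By translation it suffices to bound $\psi(0,0)$. Fix $\sigma$ with
$1/\alpha<\sigma<1/2$. For $(y,z)$ in $R=[0,1]\times[0,1/N]$,
integration along the curve
$\gamma(\tau)=(\tau^\sigma y,\tau^{1-\sigma}z)$ gives
\[
|\psi(0,0)|\le|\psi(y,z)|+\int_0^1\Big(\tau^{\sigma-1}
|\pp_y\psi(\gamma(\tau))|+N^{-1}\tau^{-\sigma}
|\pp_z\psi(\gamma(\tau))|\Big)\,d\tau .
\]
Average over $(y,z)\in R$. For fixed $\tau$, the point $\gamma(\tau)$
ranges uniformly over a rectangle of area $\tau/N$. By H\"older's
inequality, the mean of a function $|v|$ over that rectangle is at most
$(N/\tau)^{1/r}\|v\|_{L^r}$. Hence
\begin{align*}
|\psi(0,0)|\le N^{1/2}\|\psi\|_{L^2}
&+N^{1/\alpha}\|\pp_y\psi\|_{L^\alpha}
\int_0^1\tau^{\sigma-1-1/\alpha}\,d\tau\\
&+N^{-1/2}\|\pp_z\psi\|_{L^2}\int_0^1\tau^{-\sigma-1/2}\,d\tau .
\end{align*}
Both integrals converge by the choice of $\sigma$.
\end{proof}

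\begin{lemma}\label{L-PRODUCT}
Let $k\in\{1,3\}$ and $N\ge1$, and let $\phi\in C^1(\R^3)$ satisfy
\[
\|\phi\|_2\le K,\qquad\|\nabla\phi\|_2\le N,\qquad
\|\pp_k\phi\|_\alpha\le N^{\theta}.
\]
Then for every $f\in H^1(\R^3)$, scalar or matrix valued,
\[
\|\phi f\|_2^2\le C_{\alpha,K}
\left(N^2\|f\|_2^2+N\|f\|_2\|\pp_2f\|_2\right).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L-PLANE} on the plane $P_s=\{x_2=s\}$, with $y=x_k$
and $z$ the other one of $x_1,x_3$. The square of the middle term is
$N^2\xi^2$, where $\xi=N^{1/\alpha-1}\|\pp_k\phi\|_{L^\alpha(P_s)}$.
Since $\xi^2\le1+\xi^\alpha$, we obtain
\begin{gather*}
\sup_{P_s}|\phi|^2\le C_\alpha\big(N^2+\rho(s)\big),\\
\rho(s)=\int_{P_s}\Big(N|\phi|^2+N^{3-\alpha}|\pp_k\phi|^\alpha
+N^{-1}|\nabla\phi|^2\Big)\,dx_1dx_3 .
\end{gather*}
(If $\alpha=\infty$, then $\xi\le1$ and the middle term of $\rho$ is
omitted.) The hypotheses give $\int_\R\rho\,ds\le(K^2+2)N$, because
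$\alpha\theta=\alpha-2$. The function $w(s)=\int_{P_s}|f|^2\,dx_1dx_3$
satisfies
\begin{equation}\label{W}
\|w\|_{L^1}=\|f\|_2^2,\qquad
\|w\|_{L^\infty}\le\|w'\|_{L^1}\le2\|f\|_2\|\pp_2f\|_2 .
\end{equation}
The lemma now follows from
\[
\|\phi f\|_2^2\le C_\alpha\int_\R(N^2+\rho)\,w\,ds
\le C_\alpha\left(N^2\|w\|_{L^1}
+\|\rho\|_{L^1}\|w\|_{L^\infty}\right).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{T-MAIN}.}
After permuting the coordinates and the components of $u$ together, we
may assume that $j=3$ and $k\in\{1,3\}$. By the local theory it suffices
to show that $T^*>T$. Suppose instead that $T^*\le T$. We work on
$(0,T^*)$, where $u$ is smooth, and write
\begin{gather*}
a=\|\nabla_hu\|_2,\qquad A=\|\nabla\nabla_hu\|_2,\qquad
b=\|\nabla u\|_2,\qquad B=\|\nabla^2u\|_2,\\
g=\|\pp_ku_3\|_\alpha,\qquad N=1+2a+g^{1/\theta}.
\end{gather*}
Constants $C$ depend only on $\alpha$, $\nu$ and $\|u_0\|_2$. Since
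$\pp_3u_3=-\pp_1u_1-\pp_2u_2$, we have the pointwise bound
\begin{equation}\label{DIV}
|\nabla u_3|\le2|\nabla_hu| .
\end{equation}
Differentiating \eqref{NSE} in $x_l$ and testing with $\pp_lu$ gives
\begin{equation}\label{ID}
\frac12\frac{d}{dt}\|\pp_lu\|_2^2+\nu\|\nabla\pp_lu\|_2^2
=-\sum_{i,m=1}^3\int_{\R^3}\pp_lu_m\,\pp_mu_i\,\pp_lu_i\,dx .
\end{equation}

\subsection{Estimate of $\|\nabla_hu\|_2$}

Sum \eqref{ID} over $l=1,2$. Each product with $m=3$ or $i=3$ is
$\pp_lu_3$ times an entry of $\nabla u$ times an entry of $\nabla_hu$.
The other products involve only the $2\times2$ matrix
$G=(\pp_lu_m)_{l,m\le2}$, whose trace is $-\pp_3u_3$. By the
Cayley--Hamilton identity $G^2=(\operatorname{tr}G)G-(\det G)I$, they
add up to
\begin{equation}\label{CH}
\sum_{l,i=1}^2(G^2)_{li}G_{li}=-\pp_3u_3\,\big(|G|^2-\det G\big).
\end{equation}
In every term, integrate by parts to move the displayed derivative off
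$u_3$. Either a horizontal derivative lands on $\nabla u$, or some
derivative lands on $\nabla_hu$. Therefore
\begin{equation}\label{H0}
(a^2)'+2\nu A^2\le C\int_{\R^3}|u_3|\,|\nabla u|\,|\nabla\nabla_hu|\,dx
\le\frac\nu2A^2+C\|u_3\nabla u\|_2^2 .
\end{equation}
By \eqref{ENERGY}, \eqref{DIV} and the definition of $N$,
Lemma~\ref{L-PRODUCT} applies to $\phi=u_3$ and $f=\nabla u$ with
$K=\|u_0\|_2$. It bounds the last term of \eqref{H0} by
$C(N^2b^2+NbA)\le\frac\nu2A^2+CN^2b^2$. Thus
\begin{equation}\label{H1}
(a^2)'+\nu A^2\le CN^2b^2 .
\end{equation}

\subsection{Estimate of $\|\nabla u\|_2$}

Now sum \eqref{ID} over $l=1,2,3$. In each product, the first factor is
an entry of $\nabla u_3$ if $m=3$, and the second is an entry of
$\nabla_hu$ if $m\le2$. By \eqref{DIV}, the integrand is therefore at
most $C|\nabla_hu||\nabla u|^2$ in absolute value. Applying \eqref{LADY}
to the entries of $\nabla u$, we get
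\begin{equation}\label{F0}
(b^2)'+2\nu B^2\le Ca\|\nabla u\|_4^2\le C\,a\,b^{1/2}AB^{1/2}.
\end{equation}
The right side equals
$C(a^{2/3}A^2)^{1/2}(B^2)^{1/4}(a^{8/3}b^2)^{1/4}$, so Young's
inequality with exponents $2,4,4$ gives
\begin{equation}\label{F1}
(b^2)'+\nu B^2\le\nu a^{2/3}A^2+Ca^{8/3}b^2 .
\end{equation}

Multiply \eqref{H1} by $\frac43a^{2/3}$ and add it to \eqref{F1}. The
term $\nu a^{2/3}A^2$ is absorbed on the left. Since $a\le N$ and
$\beta\ge8/(3\theta)$, the $C^1$ function $F=a^{8/3}+b^2$ satisfies
\begin{equation}\label{GRON}
F'\le CN^{8/3}b^2\le C\big(1+g^\beta+a^{8/3}\big)b^2
\le C\big(1+g^\beta+b^2\big)F .
\end{equation}
The coefficient is integrable on $(0,T^*)$ by \eqref{ENERGY} and
\eqref{COND}. For $0<t_0\le t<T^*$, Gronwall's inequality yields
\[
\|\nabla u(t)\|_2^2\le F(t)\le
F(t_0)\exp\Big(C\big(T+M+\nu^{-1}\|u_0\|_2^2\big)\Big).
\]
So $\|\nabla u(t)\|_2$ stays bounded as $t\uparrow T^*$, which is a
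contradiction. Hence $T^*>T$, and the theorem is proved. \qed

\begin{remark}
Theorem~\ref{T-MAIN} also holds in a periodic cube, which we may scale
to have side $1$. The local theory is the same. Since $N\ge1$, the
rectangle $R$ fits in a period cell, so Lemma~\ref{L-PLANE} holds with
norms over that cell. In \eqref{W}, the bound for $\|w\|_{L^\infty}$
gains the term $\|f\|_2^2$. This contributes
$CN\|f\|_2^2\le CN^2\|f\|_2^2$, so Lemma~\ref{L-PRODUCT} is unchanged.
In \eqref{LADY}, each $\|\pp_iv\|_2$ becomes $\|\pp_iv\|_2+\|v\|_2$, as
one sees with a cut-off function. Since $b\le B$ by Poincar\'e's
inequality, the right side of \eqref{F0} gains only the term
\[
Ca\,b^{3/2}B^{1/2}\le\nu B^2+Ca^{4/3}b^2\le\nu B^2+CN^{8/3}b^2 .
\]
Here $\nu B^2$ is absorbed by the left side of \eqref{F1}, and
\eqref{GRON} follows as before.
\end{remark}

\end{document}
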